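\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Gau\ss-Manin Determinants and Polar Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bloch and Esnault, $2$-torsion
included, for the Gau\ss-Manin determinant of an admissible connection on
the projective line. The formula comes from a single trace on the finite
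dimensional space of polar parts.
\end{abstract}
\maketitle
\begin{quote}
Our life is frittered away by detail.\\
\\
\hspace*{\fill}H. D. Thoreau
\end{quote}

\section{Introduction}

Fix a field $k$ of characteristic $0$, a function field $K$ over $k$, and a
finite set $D$ of rational points of $X=\P^1_K$, with complement $U$. Let $E$
be a bundle on $X$ with a flat connection $\nabla$ on $U$, relative to $k$.
Differentiating the parameters in $K$ gives the Gau\ss-Manin connection on
the relative de Rham cohomology. A connection on a finite dimensional
$K$-vector space $V$ has a class
$$[V]\in\Omega^1_K/d\log K^\times,$$
the trace of its matrix in any basis, which determines the connection on
$\det V$ up to isomorphism. Bloch and Esnault \cite{BE} computed
$$\det H_{DR}(U/K):=\sum_i(-1)^i\,[H^i_{DR}(U/K,\nabla_{/K})]$$
when $\nabla$ is admissible. This class is the de Rham counterpart of the
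global $\epsilon$-factor of an $\ell$-adic sheaf. Our purpose is to derive
their formula from finite dimensional linear algebra.

At a point $x\in D$ with local parameter $z$, write the connection matrix as
$A_x=a\,dz+b$, where $b$ involves only differentials from $K$. Admissibility
says essentially that $a$ has a pole of some order $m_x$ with invertible
leading coefficient $a_{-m_x}$, and that $b$ has a pole of smaller order. Put
$\sD=\sum m_xx$. Choose a rational section $s$ of $\Omega^1_{X/K}(\sD)$ whose
divisor $(s)$ avoids $D$, and write $a\,dz=g_xs$ as relative forms.

\begin{thm}[Bloch--Esnault]\label{thm:intro}
If $(E,\nabla)$ is admissible, then in $\Omega^1_K/d\log K^\times$
\begin{multline*}
\det H_{DR}(U/K)=-\det(E,\nabla)|_{(s)}
+\sum_{x\in D}\res_x\tr(dg_x\,g_x^{-1}\wedge A_x)\\
+\sum_{x\in D}\frac{m_x}{2}\,d\log\det a_{-m_x}.
\end{multline*}
\end{thm}

The precise statement is theorem \ref{thm:main}. It contains both theorem 1.3
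and theorem 2.8 of \cite{BE}. As there, flatness is weakened to verticality
and the bundle $E$ is arbitrary.

Both kinds of local term occur in the Gaussian integral
$$\int_{-\infty}^{\infty}\exp(pu^2+qu)\,du
=\sqrt{\pi}\,(-p)^{-1/2}\exp\Big(-\frac{q^2}{4p}\Big).$$
Here $K=k(p,q)$, $\nabla=d+d(pu^2+qu)$, and there is one singular point, with
$m_x=3$. For $s=u\,du$ the first term of the formula vanishes, the second is
$d(q^2/4p)$, and the third is the class of $\frac12d\log p$. The sum is minus
the logarithmic derivative of the integral, the sign being that of $H^1$.

The logarithmic case and the rank one case go back to \cite{BE1} and
\cite{BE2}, and the formula was conjectured, up to torsion, in \cite{BE3}.
We know of two proofs in the literature. The one in \cite{BE} makes $E$
trivial at the cost of new singular points, and computes in a basis of
$H^1_{DR}$ given by partial fractions. It compares a de Rham trace with a
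Higgs trace through a commutator identity proved by induction, and evaluates
the Higgs trace by a noncommutative version of a formula of Euler. The second
proof, by Beilinson, Bloch and Esnault \cite{BBE}, gives much more, namely a
product formula for any flat connection on any curve. It develops determinant
lines for families of Fredholm operators, uses them to construct local
$\epsilon$-lines with connection, and computes these in the admissible case
in \cite[5.6]{BBE}. See \cite{E} for a survey and \cite{B}, \cite{G} for later
developments. The authors of \cite{BBE} also mention a variant, due to
Faltings, of the method of \cite{BE}; we have not seen it.

Here is the idea of the present proof. For a coordinate $t$ on $X$, write
$\nabla=P\,dt+Q$. The operator $P$ computes the de Rham cohomology, and $Q$
commutes with $P$ and induces the Gau\ss-Manin connection. Bounding the poles
gives a finite dimensional complex $P:W\to W'$, in which $W$ is a subspace of
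$W'$ with quotient
$$H=E(\sD)/E.$$
If $Q$ preserved $W$ and $W'$, the difference of its two traces would be a
trace on $H$. It does not, because it creates poles. However, the polar part
of $P$ is invertible, so the polar part of $Q$ is a multiple of it. The ratio
of the two provides a homotopy which corrects $Q$ to a connection on
$W\to W'$. The traces on $W$ still cancel (section \ref{sec:global}), and the
trace left on $H$ is computed by adding up $m_x$ diagonal blocks at each
point (section \ref{sec:local}). Both local terms come out of this sum. The
section $s$ enters only at the end, through the residue theorem. We need no
basis of the cohomology, no reduction to a trivial bundle, and no
determinants in infinite dimension.

Expressing a residue as a trace, whose dependence on a splitting is a
commutator, is Tate's idea \cite{T}. It was applied to connections in
\cite{BBE}, where a commuting pair such as $(P,Q)$ is used as well (see
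\cite[section 5]{E}). The absolute and relative polar parts are considered
together in \cite[section 2]{BE3}. What we add is the homotopy, and the
resulting reduction to $H$.

\section{Admissible Connections}\label{sec:adm}

We keep $X$, $D$, $U$ as above and fix $\sD=\sum_{x\in D}m_xx$ with
$m_x\ge1$. Differential forms are taken over $k$, except for
$\omega=\Omega^1_{X/K}$. The sign $\equiv$ means equality in
$\Omega^1_K/d\log K^\times$. Let $E$ be a bundle of rank $r$ on $X$, and let
$\nabla:E|_U\to E|_U\otimes\Omega^1_U$ be a connection. Throughout, $\nabla$
is {\it vertical}, that is, its curvature has coefficients in
$\sO_U\otimes\Omega^2_K$.

In a local basis of $E$ we write sections as row vectors, so that
$\nabla v=dv+vA$ and the curvature is $dA-A\wedge A$. (Columns give the same
formula, by remark \ref{rmk:col}.) At $x\in D$, with local parameter $z$ and
$m=m_x$, expand
\begin{equation}\label{eq:A}
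A=a\,dz+b,\qquad a=\sum_ja_jz^j,\qquad b=\sum_jb_jz^j,
\end{equation}
where $a_j\in M_r(K)$ and $b_j\in M_r(K)\otimes\Omega^1_K$. A prime on a
Laurent series denotes $\partial/\partial z$, and $d_K$ differentiates its
coefficients. Verticality reads
\begin{equation}\label{eq:vert}
b'-d_Ka=[a,b].
\end{equation}

\begin{defn}[{\cite[definitions 1.2 and 2.1]{BE}}]
The connection is {\it pseudo-admissible} if at every $x\in D$ the matrix
$z^ma$ lies in $GL_r(K[[z]])$, and $b$ has a pole of order at most
$\max(m-1,1)$. It is {\it admissible} if moreover, at the points with $m=1$,
the matrix $b$ is regular and Deligne's condition holds:
\begin{equation}\label{eq:del}
a_{-1}-n\ \text{ is invertible for all integers }n\ge1.
\end{equation}
\end{defn}

From now on $\nabla$ is pseudo-admissible. Put
$$\tau_x=\frac m2\,d\log\det a_{-m}\quad\text{if }m\ge2,\qquad
\tau_x=0\quad\text{if }m=1.$$
A change of basis conjugates $A$ and adds a regular matrix. Replacing $z$ by
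$uz$ changes $dz/z$ by a regular form, and multiplies $a_{-m}$ by
$u(0)^{m-1}$. Thus the definition is independent of these choices. So is the
class of $\tau_x$, since $m(m-1)/2$ is an integer.

For a closed point $y\in U$, the form $\tr A$ restricts to an element of
$\Omega^1_{K(y)}=K(y)\otimes\Omega^1_K$. We set
$$\det(E,\nabla)|_y=\tr_{K(y)/K}(\tr A|_y)\in\Omega^1_K/d\log K^\times$$
and extend this additively to divisors on $U$. Finally, the rational
$2$-forms on $X$, taken modulo $K(X)\otimes\Omega^2_K$, are the rational
sections of $\omega\otimes\Omega^1_K$. They have residues in $\Omega^1_K$,
given by
$$\res_y(\alpha\wedge\xi)=\res_y(\alpha)\,\xi$$
for a relative $1$-form $\alpha$ and $\xi\in\Omega^1_K$. Here $\res_y(\alpha)$
includes the trace from $K(y)$ to $K$, so that $\sum_{y\in X}\res_y=0$.

\begin{thm}\label{thm:main}
Let $(E,\nabla)$ be a vertical, pseudo-admissible connection on $\P^1_K$. Let
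$s$ be a rational section of $\omega(\sD)$ generating it at the points of
$D$, with divisor $(s)$. For $x\in D$, let $A_x$ be the connection matrix in
any local basis of $E$, and let $g_xs$ be the corresponding matrix of relative
forms. Then
$$\det H_{DR}(U/K)\equiv-\det(E,\nabla)|_{(s)}
+\sum_{x\in D}\Big(\res_x\tr(dg_x\,g_x^{-1}\wedge A_x)+\tau_x\Big).$$
\end{thm}

\begin{remark}
In \cite{BE} the right hand side is written as the transfer
$f_*\gamma(E,\nabla)$ of a differential character. In particular,
$\det(E,\nabla)|_{(s)}$ is the term
$f_*\{c_1(\omega(\sD),s),\det(E,\nabla)\}$; see the end of
\cite[section 7]{BE}. Theorem 2.8 of \cite{BE} asks for a special block shape
at the points with $m=1$, and theorem 1.3 asks for a point with $m\ge2$. We
need neither. In the latter theorem, as in theorem \ref{thm:intro}, the last
sum includes the points with $m=1$. They contribute $0$, by lemma
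\ref{lem:simple}.
\end{remark}

\section{The Gau\ss-Manin Determinant: reduction to polar parts}
\label{sec:global}

In this section we express $\det H_{DR}(U/K)$ by a trace on $E(\sD)/E$.
Linear maps over $K$ are extended to tensor products with $\Omega^1_K$ without
change of notation. A connection is said to preserve a subspace $V$ if it maps
$V$ to $V\otimes\Omega^1_K$. The class $[V]$ makes sense whether or not the
connection is flat, and it is additive in exact sequences.

Choose a coordinate $t$ on $X$ with $\infty\in U$. Then
$X=\P^1_k\times_kK$, so that
$$\Omega^1_X=\omega\oplus(\sO_X\otimes\Omega^1_K),\qquad
\omega=\sO_X(-2\infty)\,dt.$$
Accordingly we write
$$\nabla v=(Pv)\,dt+Qv.$$
The operator $P$ is $K$-linear, and $Q$ is a $K/k$ connection which commutes
with multiplication by $t$. Verticality means $PQ=QP$. The relative de Rham
complex on $U$ is $P:E\to E(-2\infty)$. The Gau\ss-Manin connection \cite{KO}
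lifts a relative form to an absolute one and applies $\nabla$. With the
lifting just chosen, it is the connection induced by $Q$ acting on both terms
of this complex.

At $x\in D$ we use from now on the parameter $z=t-t(x)$. Then $dz=dt-\xi$
with $\xi=d(t(x))\in\Omega^1_K$, and on Laurent series
\begin{equation}\label{eq:PQ}
Pv=v'+va,\qquad Qv=d_Kv+vb-(Pv)\,\xi.
\end{equation}
Let $L_x\cong K[[z]]^r$ be the completion of $E$ at $x$, and let
$L'_x=z^{-m}L_x$. Put
$$L=\bigoplus_{x\in D}L_x,\qquad L'=\bigoplus_{x\in D}L'_x,\qquad H=L'/L,$$
and let $\pi:L'\to H$ be the projection. By \eqref{eq:PQ} we have
$PL\subset L'$ and $QL\subset L'\otimes\Omega^1_K$, and for $v\in L_x$
$$\pi Pv=\pi(va),\qquad \pi Qv=\pi\big(va\,(a^{-1}b-\xi)\big).$$
Now $z^ma$ is invertible and $a^{-1}b$ is regular. Hence
\begin{equation}\label{eq:key}
L'=L+PL,\qquad\qquad \pi Q=\theta\pi P\ \text{ on }L,
\end{equation}
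where $\theta:H\to H\otimes\Omega^1_K$ is the $K$-linear map given on
$L'_x/L_x$ by right multiplication by $a^{-1}b-\xi$. The relations
\eqref{eq:key} determine $\theta$, so it does not depend on the local bases.

Let $\sigma:H\to L'$ be a $K$-linear section of $\pi$. Using
$\sigma\theta\pi$ as a homotopy, we replace $Q$ by
\begin{equation}\label{eq:hom}
Q^0=Q-\sigma\theta\pi P\ \text{ on }L,\qquad
Q^1=Q-P\sigma\theta\pi\ \text{ on }L'.
\end{equation}
These differ from $Q$ by $K$-linear maps, so they satisfy the Leibniz rule
over $K$.

\begin{lem}\label{lem:hom}
{\rm (i)} $Q^0$ preserves $L$, $Q^1$ preserves $L'$, and $Q^1P=PQ^0$ on $L$.

{\rm (ii)} The class of the connection $\pi Q^1\sigma$ on $H$ does not depend
on $\sigma$.
\end{lem}

\begin{proof}
(i) By \eqref{eq:key} we have $\pi Q^0=0$, so $Q^0$ preserves $L$. The
relation $Q^1P=PQ^0$ follows from $QP=PQ$. It shows that $Q^1$ maps $PL$ to
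$L'\otimes\Omega^1_K$. The same is true of $L$, on which $Q^1=Q$, and
$L'=L+PL$.

(ii) We have $Q^1\sigma=Q\sigma-P\sigma\theta$. Any other section is
$\sigma+\rho$ with $\rho:H\to L$ linear over $K$. By \eqref{eq:key}, the
connection then changes by
$$\pi Q\rho-\pi P\rho\,\theta=\theta\,(\pi P\rho)-(\pi P\rho)\,\theta.$$
This is a commutator of $K$-linear operators on $H$, so its trace is $0$.
\end{proof}

\begin{defn}
The {\it polar trace} $[H]\in\Omega^1_K/d\log K^\times$ is the class in lemma
\ref{lem:hom} (ii).
\end{defn}

\begin{prop}\label{prop:global}
If \eqref{eq:del} holds at the points with $m=1$, then
$$\det H_{DR}(U/K)\equiv2\det(E,\nabla)|_\infty-[H].$$
\end{prop}

\begin{proof}
Take $N\ge0$ so large that $F=E(N\infty)$ has $H^1(X,F)=0$. Over $U$, both
$P$ and $Q$ preserve $F$. Put
$$W=H^0(X,F)\ \subset\ W'=H^0(X,F(\sD))\ \subset\ M=H^0(U,F).$$
Thus $W$ and $W'$ consist of the elements of $M$ whose expansions along $D$
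lie in $L$ and $L'$. As $H^1(X,F)=0$, all polar parts along $D$ occur in $M$,
so that
$$M/W=\bigoplus_xL_x[z^{-1}]/L_x,\quad M/W'=\bigoplus_xL_x[z^{-1}]/L'_x,
\quad W'/W=H.$$
For $n\ge1$, the map $z^{-n}L_x/z^{1-n}L_x\to z^{-n}L'_x/z^{1-n}L'_x$ induced
by $P$ has matrix $a_{-m}$ if $m\ge2$, and $a_{-1}-n$ if $m=1$. These matrices
are invertible, so $P:M/W\to M/W'$ is bijective. Therefore the finite
dimensional complex $P:W\to W'$ has the same cohomology as $P:M\to M$. (This
is the usual argument with the order of pole; cf.\ \cite{De} and
\cite[proposition 2.3]{BE3}.)

Since $U$ is affine or equal to $X$, we have $H^1(U,F)=0$, and $P:M\to M$
computes the hypercohomology of $P:F\to F$ on $U$. This complex of sheaves
contains the de Rham complex, with quotient $F/E\to F/E(-2\infty)$.
Multiplication by $t^n$ identifies the fibre $E|_\infty$ with
$E(n\infty)/E((n-1)\infty)$, compatibly with $Q$. So the two terms of the
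quotient have classes $N$ and $N+2$ times $\det(E,\nabla)|_\infty$, and the
long exact sequence gives
\begin{equation}\label{eq:M}
\det H_{DR}(U/K)\equiv2\det(E,\nabla)|_\infty+[\ker(P|_M)]-[M/PM],
\end{equation}
the last two connections being induced by $Q$.

Now choose $\sigma$ to come from a section of $W'\to H$. Then the formulas
\eqref{eq:hom} take global sections to global sections. By lemma
\ref{lem:hom} (i), they define connections $Q^0$ on $W$ and $Q^1$ on $W'$
which are compatible with $P$. On the kernel of $P$ we have $Q^0=Q$, and
modulo $PM$ we have $Q^1=Q$. Hence
$$[\ker(P|_M)]-[M/PM]\equiv[W,Q^0]-[W',Q^1].$$
On $W$, the relation \eqref{eq:key} gives
$$(1-\sigma\pi)Q^1=Q-\sigma\pi Q=Q^0.$$
So the diagonal blocks of $Q^1$ for the decomposition $W'=W\oplus\sigma H$ are
$Q^0$ and $\pi Q^1\sigma$. It follows that $[W',Q^1]\equiv[W,Q^0]+[H]$, and
\eqref{eq:M} becomes the asserted formula.
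\end{proof}

\section{The polar trace: local calculation}\label{sec:local}

We now compute $[H]$, using a different section $\sigma$. Fix any local basis
of $E$ at each $x\in D$, keep $z=t-t(x)$, and put
$$\epsilon_x=\res_x\tr(da\,a^{-1}\wedge A)+\tau_x.$$
Modulo $2$-forms from $K$,
$$\tr(da\,a^{-1}\wedge A)=dz\wedge\tr(a'a^{-1}b-d_Ka).$$
By \eqref{eq:vert}, $\tr d_Ka=\tr b'$ has no term in $z^{-1}$ (cf.\
\cite[lemma 2.9]{BE3}). Thus
\begin{equation}\label{eq:eps}
\epsilon_x=\res_x\big(dz\wedge\tr(a'a^{-1}b)\big)+\tau_x.
\end{equation}

\begin{prop}\label{prop:local}
One has $[H]\equiv-\sum_{x\in D}\epsilon_x$.
\end{prop}

\begin{proof}
Let $\sigma$ map $L'_x/L_x$ onto $\bigoplus_{n=1}^mK^rz^{-n}\subset L'_x$.
Then $\pi Q^1\sigma$ is a direct sum over the points of $D$, and we consider
one of them. Write $c=a^{-1}b=\sum_{j\ge0}c_jz^j$. Let $w=vz^{-n}$, where
$1\le n\le m$ and $v$ is a standard basis vector of $K^r$. The terms in $\xi$
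cancel in $Q^1w$, and we are left with
$$Q^1w=vbz^{-n}-P\Big(\sum_{j=0}^{n-1}vc_jz^{j-n}\Big).$$
Taking the coefficient of $z^{-n}$, we find that the $n$-th diagonal block of
the matrix of $\pi Q^1\sigma$ is
$$b_0+(n-1)c_1-\sum_{j=0}^{n-1}c_ja_{-j}.$$
Since $b=ac$, we have $b_0=\sum_{j=0}^ma_{-j}c_j$. So this block has trace
$(n-1)\tr c_1+\sum_{j=n}^m\tr(a_{-j}c_j)$, and the sum over $n$ is
\begin{equation}\label{eq:sum}
\binom m2\tr c_1+\sum_{j=1}^mj\tr(a_{-j}c_j)
=\binom m2\tr c_1-\res_x\big(dz\wedge\tr(a'c)\big).
\end{equation}
In view of \eqref{eq:eps}, it remains to see that $\binom m2\tr c_1=-\tau_x$.
For $m=1$ both sides are $0$. For $m\ge2$, the pole of $b$ has order at most
$m-1$, so $c_1=a_{-m}^{-1}b_{1-m}$. As $\tr(a^{-1}[a,b])=0$, equation
\eqref{eq:vert} gives $\tr(a^{-1}b')=\tr(a^{-1}d_Ka)$. At $z=0$ this says
$$(1-m)\tr c_1=d\log\det a_{-m},$$
as required.
\end{proof}

\begin{remark}
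The last step also explains the commutator identity of
\cite[proposition 3.8]{BE}. If $m\ge2$, then $[a,b]$ has a pole of order at
most $m$, by \eqref{eq:vert}. So the constant term of the equation
$\tr(a^{-1}[a,b])=0$ is
$$\tr\Big(a_{-m}^{-1}\sum_{j=0}^{m-1}[a_{j-m},b_{-j}]\Big)=0,$$
which is that identity.
\end{remark}

The next lemma will let us dispense with \eqref{eq:del} when the connection
is only pseudo-admissible.

\begin{lem}\label{lem:simple}
If $m=1$, then $\epsilon_x=-\tr b_0$ and $d\log\det a_{-1}=0$.
\end{lem}

\begin{proof}
Let $\nu$ be an indeterminate with $d\nu=0$, and put
$$R_\nu=(a_{-1}-\nu)^{-1},\qquad
\lambda(\nu)=\tr(a_0R_\nu b_{-1})\in K(\nu)\otimes\Omega^1_K.$$
Since $a'a^{-1}=-z^{-1}+a_0R_0+\cdots$, equation \eqref{eq:eps} gives
$\epsilon_x=\lambda(0)-\tr b_0$. The coefficients of $z^{-2}$ and $z^{-1}$ in
\eqref{eq:vert} give
$$b_{-1}a_{-1}=(a_{-1}+1)b_{-1},\qquad da_{-1}=[b_0,a_{-1}]+[b_{-1},a_0].$$
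By the first relation, $b_{-1}R_\nu=R_{\nu-1}b_{-1}$. Multiplying the second
by $R_\nu$ and taking traces, we obtain
$$\lambda(\nu)-\lambda(\nu-1)=d\log\det(a_{-1}-\nu)
=\sum_{i=1}^r\frac{d\mu_i}{\mu_i-\nu},$$
where the $\mu_i\in\overline K$ are the eigenvalues of $a_{-1}$. The residues
in $\nu$ of the left side add up to $0$ over each coset of $\Z$ in
$\overline K$. Eigenvalues in the same coset have the same differential, so
all $d\mu_i$ vanish, and $d\log\det a_{-1}=0$. Moreover $\lambda$ is now a
periodic rational function vanishing at infinity, so $\lambda=0$.
\end{proof}

\section{The proof of the main Theorem}\label{sec:proof}

Propositions \ref{prop:global} and \ref{prop:local} give
\begin{equation}\label{eq:dt}
\det H_{DR}(U/K)\equiv2\det(E,\nabla)|_\infty+\sum_{x\in D}\epsilon_x,
\end{equation}
provided \eqref{eq:del} holds at the points with $m=1$. If it fails at such a
point $x$, replace $E$ by $E(nx)$ and multiply the local basis by $z^{-n}$.
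This changes $a$ to $a-n/z$ and leaves $b$ alone. For large $n$ the new
connection is pseudo-admissible and satisfies \eqref{eq:del} at $x$. By lemma
\ref{lem:simple}, no term of \eqref{eq:dt} has changed. So \eqref{eq:dt} holds
in all cases.

It remains to pass from $dt$ to $s$. Write $s=h\,dt$. The divisor of $h$ on
$U$ is $(s)+2\infty$. At $x\in D$ we have $a=hg_x$, whence
\begin{equation}\label{eq:ag}
\tr(da\,a^{-1}\wedge A_x)=\tr(dg_x\,g_x^{-1}\wedge A_x)+d\log h\wedge\tr A_x.
\end{equation}
Thus theorem \ref{thm:main} follows from \eqref{eq:dt} once we show
\begin{equation}\label{eq:rec}
\sum_{x\in D}\res_x(d\log h\wedge\tr A_x)
+\sum_{y\in U}\ord_y(h)\det(E,\nabla)|_y\equiv0.
\end{equation}

For a closed point $y\in X$ and a $1$-form $\beta$ regular at $y$, one has
\begin{equation}\label{eq:resy}
\res_y(d\log h\wedge\beta)=\ord_y(h)\,\tr_{K(y)/K}(\beta|_y).
\end{equation}
So the left side of \eqref{eq:rec} is
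$\sum_{y\in X}\res_y(d\log h\wedge\tr A_y)$, where $A_y$ is the connection
matrix in a local basis at $y$. Let $\alpha$ be the connection form of
$\det(E,\nabla)$ with respect to a nonzero rational section of $\det E$. Then
$\tr A_y=\alpha+d\log u_y$ for some $u_y\in K(X)^\times$. Writing each of $h$
and $u_y$ as a unit times a power of a local parameter, and applying
\eqref{eq:resy} with this parameter in place of $h$, we see that
$\res_y(d\log h\wedge d\log u_y)$ is $d\log$ of a norm from $K(y)^\times$.
Hence the left side of \eqref{eq:rec} is congruent to
$$\sum_{y\in X}\res_y(d\log h\wedge\alpha),$$
which is $0$ by the residue theorem. This proves theorem \ref{thm:main}, and
with it theorem \ref{thm:intro}. \qed

\begin{remark}\label{rmk:col}
Writing sections as columns transposes $A_x$ and $g_x$, which amounts to
replacing $dg_x\,g_x^{-1}$ by $g_x^{-1}dg_x$ in the theorem. This has no
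effect. Indeed, with $G=z^ma$, the two local terms differ by the residue of
$dz\wedge\tr(G'[G^{-1},b])$. For $m\ge2$, the matrix $[G,b]$ is regular by
\eqref{eq:vert}, and hence so is $[G^{-1},b]$. For $m=1$, the residue is
$\lambda(0)-\lambda(-1)=0$, with $\lambda$ as in the proof of lemma
\ref{lem:simple}.
\end{remark}

\renewcommand\refname{References}
\end{document}
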